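\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bfC}{\mathbf C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sE}{\mathsf E}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sfh}{\mathsf h}
\newcommand{\td}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}

\newenvironment{alist}
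  {\begin{enumerate}[label=\textup{(\alph*)},itemsep=3pt,leftmargin=25pt]}
  {\end{enumerate}}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Characterization of CY-VHS at one point]{Characterization of canonical Calabi--Yau variations of Hodge structure by one characteristic form at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robles showed that Gross's canonical variation of Hodge structure over a tube domain is characterized by the full sequence of its characteristic forms at a general point. We show that the Yukawa coupling at one arbitrary point suffices when every irreducible factor of the domain has rank at least four. For every other tube domain of rank at least three, even agreement of all the characteristic forms along a hypersurface does not suffice.
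\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}

Let $\Omega=G/K$ be a Hermitian symmetric tube domain of rank $n$. Gross \cite{Gr} used representation theory to construct a canonical real variation of Hodge structure (VHS) over $\Omega$, of weight $n$ and of Calabi--Yau (CY) type, and asked whether it comes from algebraic geometry. Let
\[
  \tau:\Omega\ \to\ D_\Omega
\]
be its period map. The points of $D_\Omega$ are Hodge structures on a real vector space $U_\bR$, with complexification $U$ and polarization $Q$, and $\tau$ extends to an embedding $\check\Omega\hookrightarrow\check D_\Omega$ of compact duals. A family of CY manifolds \emph{realizes} Gross's variation if its period domain can be identified with $D_\Omega$ in such a way that the lifted period map has open image in $\tau(\Omega)$. We ask how much of a family must be computed in order to decide whether it does.

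The available invariants are the characteristic forms of Sheng and Zuo \cite{SZ}. For a horizontal map $f:M\to\check D_\Omega$ of CY type (a \emph{CY map}) these are spaces $\bfC^k_{f,x}$ of polynomials of degree $k$ on $T_xM$. The last of them, $\bfC^n_{f,x}$, is spanned by the Yukawa coupling.

\begin{example}
The double covers of $\bP^n$ branched along $2n+2$ hyperplanes give a VHS with the same Hodge numbers as Gross's variation for $\mathrm{SU}(n,n)$. For $n\ge3$ the two were distinguished in \cite{GSSZ,SXZ} by the zero loci of their second characteristic forms. Since $\tau$ is homogeneous, a discrepancy at any one point is enough for such a negative conclusion.
\end{example}

A positive conclusion has required much more. Robles \cite[Main Theorem 1 and \S3]{R} proved the following. Suppose that \emph{all} the characteristic forms of $f$ at $x$ are isomorphic to those of $\tau$, and that $x$ is \emph{general}, meaning that all integer-valued differential invariants of $f$ are constant near $x$. Then some element of $\Aut(U)$ moves $f(M)$ onto an open subset of $\tau(\check\Omega)$. The proof rests on the projective rigidity theorem of Hwang and Yamaguchi \cite{HY}. Landsberg \cite[Theorem 2.6]{L} had observed that, in the irreducible case, that theorem needs only the second fundamental form if the submanifold spans a projective space of the correct dimension. All of these results assume that the point is general. The assumption is used to spread the agreement over an open set, and it cannot be checked on a single fibre of a family.

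We determine exactly when this assumption can be removed.

\begin{mainthm}[Informal statement of Theorem \ref{T:main1}]\label{T:mt1}
Suppose that every irreducible factor of $\Omega$ has rank at least four. If the Yukawa coupling of a CY map $f:M\to\check D_\Omega$ is isomorphic to that of $\tau$ at one arbitrary point, then some $g\in\Aut(U,Q)$ moves $f(M)$ onto an open subset of $\tau(\check\Omega)$.

In place of the Yukawa coupling one may use any single characteristic form $\bfC^k$ with $n/2\le k\le n$. If the Yukawa coupling is not identically zero, then any $2\le k\le n$ will do.
\end{mainthm}

\noindent
So the point need not be general, only one form is compared, and the congruence preserves the polarization. (In \cite[Main Theorem 2]{R} congruence under $\Aut(U,Q)$ is obtained from the vanishing of a form on a frame bundle over all of $M$.) The argument gives more. It is enough that Yukawa couplings of $f$ \emph{converge} to that of $\tau$, and among the Hodge numbers only $h^{n,0}$, $h^{n-1,1}$ and $h^{n-2,2}$ have to be known (Theorem \ref{T:limit}).

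When $n\le2$ we have $\tau(\check\Omega)=\check D_\Omega$, and there is nothing to prove. In every remaining case the conclusion fails.

\begin{mainthm}[Informal statement of Theorem \ref{T:main2}]\label{T:mt2}
Suppose that $n\ge3$ and that some irreducible factor of $\Omega$ has rank at most three. Then there is a CY map to $\check D_\Omega$ whose characteristic forms are all isomorphic to those of $\tau$ along a hypersurface, but whose image cannot be moved into $\tau(\check\Omega)$ by $\Aut(U)$.
\end{mainthm}

\noindent
For $n=3$ this is to be expected, because CY maps then depend on an arbitrary potential \cite{BG}. What remains true for every tube domain is that agreement of the Yukawa couplings on a Zariski dense set gives congruence under $\Aut(U,Q)$ (Theorem \ref{T:dense}). The threshold $k\ge n/2$ and the bound on $h^{n-2,2}$ are sharp as well (Examples \ref{eg:k} and \ref{eg:h}).

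The realization problem asks for a real congruence. For algebraic families we obtain one, and the test may be carried out at infinity.

\begin{mainthm}[Informal statement of Theorem \ref{T:main3}]\label{T:mt3}
Let $\Omega$ be as in Main Theorem \ref{T:mt1}. An integral VHS of CY type over a quasi-projective manifold, with Gross's Hodge numbers, realizes Gross's variation as soon as it has the correct Yukawa coupling at one point, or the correct local monodromy at one maximally degenerate boundary point.
\end{mainthm}

\noindent
Some restriction on the ranks is needed here too: Example \ref{eg:geom} is an algebraic counterexample for the product of three discs. We do not know whether there are algebraic counterexamples for the irreducible tube domains of rank three.

The main new step is an algebraic rigidity statement, Proposition \ref{P:rigid}. For $\Omega$ as in Main Theorem \ref{T:mt1}, a system of quadrics that is close to the second characteristic form of $\tau$, and that contains the derivatives of order $n-2$ of a nonzero form of degree $n$, is isomorphic to that characteristic form. This is what spreads the agreement from a point to an open set. The proof uses the first Lie algebra cohomology that appears in \cite{Se,HY,R}. Those papers need its components of positive degree. We compute the component of degree zero as well: its vanishing gives Main Theorem \ref{T:mt1}, and when it is nonzero an extremal cocycle integrates to the maps of Main Theorem \ref{T:mt2}. The passage from an open set to a congruence is the known frame reduction of \cite{Se}, \cite[\S5]{R} and \cite{DMM}; for weight three see also \cite{LMleg}.

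\begin{remark}
Sheng and Zuo \cite{SZ} constructed a canonical complex CY-VHS over every bounded symmetric domain. Theorem \ref{T:bsd} settles the one point question for all of these.
\end{remark}

\subsection{Notation}

Vector spaces and Lie algebras are complex unless they carry the subscript $\bR$. Manifolds are connected, and ``open'' refers to the classical topology. A subset of a complex manifold is \emph{Zariski dense} if it lies in no proper closed analytic subset. Elements of $\Sym^kT^*$ are regarded as polynomials on the vector space $T$. If $B$ is a polynomial or a space of polynomials, then $\partial^jB$ is the span of its partial derivatives of order $j$.

\section{Characteristic forms}

\subsection{Definition}

Let $\check D$ be a manifold of flags $F^n\subset\cdots\subset F^0=V$ with fixed Hodge numbers $h^{p,n-p}=\dim F^p/F^{p+1}$, and assume $h^{n,0}=1$. In the \emph{polarized} case $V$ has a nondegenerate $(-1)^n$--symmetric form $Q$, and the flags satisfy $(F^p)^\perp=F^{n-p+1}$. The unpolarized case is needed only for domains that are not of tube type.

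A holomorphic map $f:M\to\check D$ determines subbundles $\cF^p\subset M\times V$. It is \emph{horizontal} if derivatives of sections of $\cF^p$ lie in $\cF^{p-1}$. Differentiation then induces commuting endomorphisms $\vartheta_\xi$ of $\bigoplus_p\cF^p_x/\cF^{p+1}_x$, linear in $\xi\in T_xM$, which are $Q$--skew in the polarized case. Choose a local generator $e$ of $\cF^n$ and put
\[
  \gamma^k_x:\Sym^kT_xM\to\cF^{n-k}_x/\cF^{n-k+1}_x\,,\qquad
  \gamma^k_x(\xi_1\cdots\xi_k)=\vartheta_{\xi_1}\cdots\vartheta_{\xi_k}e(x)\,.
\]
The \emph{$k$-th characteristic form} is
\[
  \bfC^k_x\ =\ \bfC^k_{f,x}\ :=\ (\ker\gamma^k_x)^\perp\ \subset\ \Sym^kT^*_xM\,.
\]
We call $f$ a \emph{CY map} if it is horizontal and $\gamma^1_x$ is bijective for all $x$. The kernels of the $\gamma^k_x$ form an ideal of $\Sym T_xM$. Consequently
\begin{equation}\label{E:basic}
  \partial\bfC^k_x\subset\bfC^{k-1}_x\,,\qquad\hbox{and clearly}\qquad \dim\bfC^k_x\le h^{n-k,k}\,.
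\end{equation}
In the polarized case $\bfC^n_x$ is spanned by the \emph{Yukawa coupling} $Y_x(\xi):=Q(e,\vartheta_\xi^ne)$, and
\begin{equation}\label{E:pair}
  Q\big(\gamma^j_x(p),\gamma^{n-j}_x(q)\big)\ =\ (-1)^j\,Q\big(e,\gamma^n_x(pq)\big)\,.
\end{equation}

\subsection{Prolongation and the osculating filtration}

Given a subspace $C\subset\Sym^2T^*$, let $C^{[k]}\subset\Sym^kT^*$ be the annihilator of the degree $k$ part of the ideal generated by $C^\perp\subset\Sym^2T$. For $k\ge2$ this is the prolongation $\{P\mid\partial^{k-2}P\subset C\}$. By \eqref{E:basic} we have $\bfC^k_x\subset(\bfC^2_x)^{[k]}$.

Let $\cT^k_x\subset V$ be spanned by the derivatives of $e$ of order at most $k$ at $x$. Horizontality gives $\cT^k_x\subset\cF^{n-k}_x$. By the identity theorem, for each $x$ the union of the $\cT^k_x$ is
\[
  W_f\ :=\ \sum_{y\in M}\cF^n_y\ \subset\ V\,.
\]
Derivatives of order $k$ define a surjection $\psi^k_x:\Sym^kT_xM\to\cT^k_x/\cT^{k-1}_x$, through which $\gamma^k_x$ factors. The next lemma is a version of Cartan's prolongation property.

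\begin{lemma}\label{L:osc}
If $f$ is a CY map and $\dim\bfC^2_y$ is constant for $y$ near $x$, then
\[
  \dim\bfC^k_x\ \le\ \dim\cT^k_x/\cT^{k-1}_x\ \le\ \dim(\bfC^2_x)^{[k]}\qquad\hbox{for all }k\ge0\,.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $\gamma^k_x$ factors through $\psi^k_x$. For the second, extend $q\in\ker\gamma^2_x$ to a local holomorphic section of the vector bundle $\ker\gamma^2$. Since $e$ and its first derivatives form a frame of $\cF^{n-1}$, this section is the symbol of a second order operator, with holomorphic coefficients, that annihilates $e$. Differentiating that equation $k-2$ times shows that $\psi^k_x$ vanishes on $q\cdot\Sym^{k-2}T_xM$.
\end{proof}

\section{Gross's canonical CY-VHS}

\subsection{Definition}

We recall the construction from \cite{Gr,SZ}, for an arbitrary bounded symmetric domain $\Omega=G/K$. Let $\Omega_1,\dots,\Omega_s$ be the irreducible factors, let $n_i$ be the rank of $\Omega_i$, and put $n=\sum n_i$. The complexified Lie algebra of $G$ is the Lie algebra of holomorphic vector fields on $\check\Omega$. It is graded,
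\[
  \fg\ =\ \fg_1\oplus\fg_0\oplus\fg_{-1}\,,
\]
by the eigenvalues of an element $\sE\in\fg_0$, and it is generated by $\fg_{\pm1}$. The abelian subalgebra
\[
  T\ :=\ \fg_{-1}
\]
is the tangent space of $\Omega$ at the base point. Choose a Cartan subalgebra in $\fg_0$ and simple roots that are nonnegative on $\sE$. The $i$-th simple factor of $\fg$ has exactly one simple root $\alpha_i$ with $\alpha_i(\sE)=1$, and this root is long. Let $(\sfe_i,\sfh_i,\sff_i)$ be the $\mathfrak{sl}_2$--triple of $\alpha_i$, and let $\varpi_i$ be the corresponding fundamental weight.

Let $U_i$ be the irreducible module of highest weight $\varpi_i$. Put $U=U_1\otimes\cdots\otimes U_s$, with highest weight $\varpi=\sum\varpi_i$ and highest weight vector $u_0$. We regard $G$ and $G_\bC$ as connected subgroups of $\Aut(U)$. The eigenspaces of $\sE$ on $U$ are
\[
  U^{(k)}\ :=\ (\Sym^kT)\,u_0\,,\qquad 0\le k\le n\,.
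\]
We say that $U^{(k)}$ has \emph{level} $k$, and put $h_k=\dim U^{(k)}$. Then $h_0=1$, $h_1=\dim T$, $h_n\ne0$, and $h_k=0$ for $k>n$. Let $\varphi$ be the flag $F^{n-k}=U^{(0)}\oplus\cdots\oplus U^{(k)}$.

The module $U_i$ is self-dual exactly when $\Omega_i$ is a tube domain. If $\Omega$ is a tube domain, then $G$ preserves a real form $U_\bR$ and a polarization $Q$ of the Hodge structure $U^{n-k,k}=U^{(k)}$. Set
\[
  L\ :=\ \begin{cases}\Aut(U,Q)&\hbox{if $\Omega$ is a tube domain,}\\ \SL(U)&\hbox{otherwise,}\end{cases}
  \qquad\qquad \check D_\Omega\ :=\ L\cdot\varphi\,.
\]
The canonical CY-VHS is the equivariant CY map $\tau:\check\Omega\hookrightarrow\check D_\Omega$ with image $G_\bC\cdot\varphi$. Its first step $\cF^n$ embeds $\check\Omega$ in $\bP U$, and $\tau$ assigns to each point the osculating flag of this embedding.

The Lie algebra $\fl$ of $L$ is graded by $\sE$, and $\fl_m$ lowers levels by $m$. Let $L_0\subset L$ be the subgroup preserving levels. Orthogonal complements for the trace form give $\fg$--module decompositions
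\[
  \End(U)=\bC\oplus\fg\oplus\fm\,,\qquad \fl=\fg\oplus\fg^\perp\,,\qquad \fg^\perp=\fl\cap\fm\,.
\]
Finally, put $\epsilon_i=2$ if $\Omega_i$ is a tube domain, and $\epsilon_i=1$ otherwise. We call the factor $\Omega_i$ \emph{small} if
\[
  n_i\ \le\ \epsilon_i+1\,.
\]
Thus a tube factor is small when its rank is at most three.

\begin{remark}
Unlike \cite{R}, we do not reduce to irreducible domains, because $\check D_\Omega$ is usually larger than $\prod\check D_{\Omega_i}$. For the product of three discs it has dimension $13$.
\end{remark}

\subsection{Characteristic forms}

Let $I\subset\Sym T$ be the annihilator of $u_0$. The characteristic forms of $\tau$ at the base point are $\bfC^k_\Omega=I_k^\perp$, of dimension $h_k$. We use two of their properties:
\begin{align}
  \bfC^k_\Omega\ &=\ (\bfC^2_\Omega)^{[k]}\qquad\hbox{for all }k\ge0\,,\label{E:up}\\
  \partial\bfC^k_\Omega\ &=\ \bfC^{k-1}_\Omega\qquad\hbox{for }1\le k\le n\,.\label{E:down}
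\end{align}
The first says that $I$ is generated by quadrics. For irreducible $\Omega$ this is the generating property proved in \cite[\S4]{SZ} (see also \cite{LM}), and in general $I$ is generated by the ideals of the factors. The second says that no nonzero vector of level less than $n$ is killed by $T$. Indeed, such vectors would form a $\fg_0$--module containing a lowest weight vector of $U$, and the lowest weight line has level $n$.

For a tube domain, $\bfC^n_\Omega$ is spanned by $Y_\Omega(\xi)=Q(u_0,\xi^nu_0)$. If $\Omega$ is an irreducible tube domain and $n\ge4$, then $T$ is the space of symmetric $n\times n$ matrices, of all $n\times n$ matrices, or of skew $2n\times2n$ matrices, and $Y_\Omega$ is a multiple of the determinant or the Pfaffian.

We write $\bfC^k_{f,x}\simeq\bfC^k_\Omega$ if $\lambda^*\bfC^k_{f,x}=\bfC^k_\Omega$ for some linear isomorphism $\lambda:T\to T_xM$. The notation $Y_x\simeq Y_\Omega$ is analogous; scalars can be absorbed into $\lambda$. If a single $\lambda$ serves for all $k$, we say that \emph{the characteristic forms of $f$ at $x$ are isomorphic to those of $\tau$}.

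\subsection{Precise statement of Main Theorem \ref{T:mt1}}

\begin{theorem}\label{T:main1}
Let $\Omega$ be a tube domain with all $n_i\ge4$, and let $f:M\to\check D_\Omega$ be a CY map. Suppose that $\bfC^k_{f,x}\simeq\bfC^k_\Omega$ for one point $x\in M$ and one $k$ with $2\le k\le n$. If $k<n/2$, suppose also that the Yukawa coupling of $f$ is not identically zero on $M$. Then there is $g\in\Aut(U,Q)$ such that $g\circ f(M)$ is an open subset of $\tau(\check\Omega)$.
\end{theorem}

We deduce this from two results that allow other Hodge numbers. Let $\Omega$ be a tube domain of rank $n\ge2$, and let $\check D$ be polarized of weight $n$ with
\begin{equation}\label{E:hodge}
  h^{n,0}=1\,,\qquad h^{n-1,1}=h_1\,,\qquad h^{n-2,2}\le h_2\,.
\end{equation}
We say that a CY map $f:M\to\check D$ \emph{contains Gross's variation} if there is an isomorphism $g:W_f\to U$, preserving $Q$, such that $x\mapsto g(\cF^\bullet_x\cap W_f)$ maps $M$ onto an open subset of $\tau(\check\Omega)$. When $\check D=\check D_\Omega$ this is the conclusion of Theorem \ref{T:main1}.

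\begin{theorem}\label{T:limit}
Let $\Omega$ be a tube domain with all $n_i\ge4$, assume \eqref{E:hodge}, and let $f:M\to\check D$ be a CY map. Suppose that there are points $x_j\in M$ and isomorphisms $\lambda_j:T\to T_{x_j}M$ such that either
\begin{alist}
\item $\lambda_j^*Y_{x_j}\to Y_\Omega$; or
\item $\lambda_j^*\bfC^2_{x_j}\to\bfC^2_\Omega$ in $\Gr(h_2,\Sym^2T^*)$, and the Yukawa coupling of $f$ is not identically zero.
\end{alist}
Then $f$ contains Gross's variation.
\end{theorem}

\noindent The sequence $x_j$ may be constant, and it need not converge in $M$.

\begin{theorem}\label{T:dense}
Let $\Omega$ be any tube domain of rank $n\ge2$, assume \eqref{E:hodge}, and let $f:M\to\check D$ be a CY map. If $Y_x\simeq Y_\Omega$ for all $x$ in a Zariski dense subset of $M$, then $f$ contains Gross's variation.
\end{theorem}

The three theorems are proved in \S\ref{S:proof}. For irreducible $\Omega$, Sheng and Zuo \cite[\S3]{SZ} identified the zero locus of $\bfC^{k+1}_\Omega$ with the cone $\Sigma_k\subset T$ of elements of rank at most $k$. (For skew matrices, rank means half the matrix rank.) Theorem \ref{T:limit} gives a converse that involves one such zero locus, as a set, at one point.

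\begin{corollary}
Let $\Omega$ be an irreducible tube domain of rank $n\ge4$, assume \eqref{E:hodge}, and let $f:M\to\check D$ be a CY map. Suppose that $Y_x\ne0$ and that, for some $1\le k<n$ and some isomorphism $\lambda:T\to T_xM$, the polynomials in $\bfC^{k+1}_x$ vanish on $\lambda(\Sigma_k)$. Then $f$ contains Gross's variation.
\end{corollary}

\begin{proof}
Identify $T_xM$ with $T$. If $Y_\Omega(\xi)=0$, then $\xi=\xi_1+\cdots+\xi_{n-1}$ with $\xi_j\in\Sigma_1$. In a monomial of degree $n$ in the $\xi_j$, the $k$ largest exponents add up to at least $kn/(n-1)>k$. The monomial is therefore divisible by a monomial of degree $k+1$ in only $k$ of the $\xi_j$. These $k$ vectors span a subspace of $\Sigma_k$, so the latter monomial lies in $\ker\gamma^{k+1}_x$. Hence $Y_x(\xi)=0$. As $Y_\Omega$ is irreducible, $Y_x$ is a nonzero multiple of it.
\end{proof}

\section{Proof of Theorem \ref{T:main1} (Main Theorem \ref{T:mt1})}\label{S:proof}

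In \S\S\ref{S:coh}--\ref{S:frames} the domain $\Omega$ need not be of tube type.

\subsection{Lie algebra cohomology}\label{S:coh}

Let $R\subset\End(U)$ be a $\fg$--submodule, with $\sE$--eigenspaces $R_m$. A \emph{cocycle of degree $m$} is a linear map $c:T\to R_{m-1}$ such that $[\xi,c(\eta)]=[\eta,c(\xi)]$ for all $\xi,\eta\in T$. The \emph{coboundaries} are the maps $\xi\mapsto[\xi,\zeta]$ with $\zeta\in R_m$. Let $H^1_m(R)$ be the quotient. Kostant's theorem \cite[Theorem 5.14]{K}, in the form given in \cite[Proposition 6]{HY}, says that if $R$ is irreducible with lowest weight $-\mu$, then
\begin{equation}\label{E:kostant}
  H^1_m(R)\ne0\quad\Longrightarrow\quad m=\mu(\sfh_i)+1-\mu(\sE)\ \hbox{ for some }i\,.
\end{equation}
To reach degree zero we need to know which $\mu$ occur in $\End(U)$.

\begin{lemma}\label{L:lowest}
The map $X\mapsto v=Xu_0$ is a bijection from the lowest weight vectors of the $\fg$--module $\End(U)$ to the lowest weight vectors of the $\fg_0$--module $U$. Let $-\mu$ be the weight of $X$, and let $k$ be the level of $v$.
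\begin{alist}
\item We have $\mu(\sE)=k$, and $X\in\fm$ if and only if $k\ge2$. If $\Omega$ is a tube domain, then $X\in\fl$ if and only if $k$ is odd.
\item If $v$ is the tensor product of a lowest weight vector of $U_i$ with a vector of $\bigotimes_{j\ne i}U_j$, then $\mu(\sfh_i)=\epsilon_i$ and $k\ge n_i$. Otherwise $\mu(\sfh_i)=0$.
\end{alist}
\end{lemma}

\begin{proof}
A lowest weight vector of $\End(U)$ is a weight vector that commutes with $T$ and with the negative root vectors of $\fg_0$. Since $u_0$ generates $U$ over $\Sym T$, the endomorphisms commuting with $T$ are those given by elements of $\Sym T$, and $X\mapsto Xu_0$ identifies them with $U$. This identification adds $\varpi$ to weights. It commutes with the root vectors of $\fg_0$, because they kill $u_0$. This gives the bijection.

(a) The endomorphism $X$ is given by an element of $\Sym^kT$, so it has degree $-k$. If $k\le1$, it lies in $\bC\oplus\fg$. If $k\ge2$, it lies in $\fm$, because $\bC\oplus\fg$ has no component of degree $-k$. In the tube case, the $Q$--adjoint of a product of $k$ commuting skew operators is $(-1)^k$ times that product.

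(b) The value of $\varpi_i$ on the coroot of a long root $\beta$ is the coefficient of $\alpha_i$ in $\beta$, which is $0$ or $\pm1$. The weights of $U_i$ lie in the convex hull of the Weyl orbit of $\varpi_i$, and $\alpha_i$ is long. So the eigenvalues of $\sfh_i$ on $U$ are among $0,\pm1$. The eigenvalue on $v$ is $1-\mu(\sfh_i)$. If $\sff_iv\ne0$, this eigenvalue must be $1$, and $\mu(\sfh_i)=0$.

Now $\sff_iv=0$ if and only if $v$ is killed by all negative simple root vectors of the $i$-th factor, that is, if and only if $v$ has the stated form. In that case $k\ge n_i$, and the eigenvalue is $-\varpi_i^*(\sfh_i)$, where $\varpi_i^*$ is the highest weight of $U_i^*$. This is a fundamental weight, and it equals $\varpi_i$ exactly when $\Omega_i$ is a tube domain. So $\mu(\sfh_i)=1+\varpi_i^*(\sfh_i)=\epsilon_i$.
\end{proof}

\begin{proposition}\label{P:coh}
\textup{(a)} If $\Omega$ has no small factor, then $H^1_m(\fm)=0$ for all $m\ge0$.

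\textup{(b)} If $\Omega$ is a tube domain or has no small factor, then $H^1_m(\fg^\perp)=0$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Consider an irreducible summand of $\fm$, so that $k\ge2$ in Lemma \ref{L:lowest}. By \eqref{E:kostant} its cohomology can occur only in the degree $1-k<0$, or in a degree $\epsilon_i+1-k$ with $k\ge n_i$. The latter is negative if $\Omega_i$ is not small. This proves (a), and hence (b) when there is no small factor. For a tube domain the summands of $\fg^\perp$ have $k\ge3$, so all these degrees are at most zero.
\end{proof}

\subsection{Rigidity of the second characteristic form}

Let $\cA$ be the affine variety of linear maps $\rho:T\to\End(U)_{-1}$ whose values commute with each other. The group $\Aut(T)\times\prod_k\Aut(U^{(k)})$ acts on $\cA$, by precomposition and conjugation. Let $\iota\in\cA$ be the inclusion. The following is an instance of the usual rigidity criterion of deformation theory \cite{NR}.

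\begin{lemma}\label{L:open}
If $\Omega$ has no small factor, then the orbit of $\iota$ contains a neighborhood of $\iota$ in $\cA$.
\end{lemma}

\begin{proof}
Linearizing $[\rho(\xi),\rho(\eta)]=0$ shows that a Zariski tangent vector to $\cA$ at $\iota$ is a cocycle of degree zero with values in $\End(U)_{-1}=T\oplus\fm_{-1}$. Its component in $\Hom(T,T)$ is tangent to the $\Aut(T)$--orbit. Its other component is a coboundary by Proposition \ref{P:coh}(a), and so is tangent to the orbit under conjugation. Thus the orbit is a smooth subvariety with the same tangent space at $\iota$ as $\cA$. The two therefore coincide near $\iota$.
\end{proof}

\begin{proposition}\label{P:rigid}
Suppose that $\Omega$ has no small factor. Then $\bfC^2_\Omega$ has an $\Aut(T)$--invariant open neighborhood $\cO\subset\Gr(h_2,\Sym^2T^*)$ such that the following hold for all $C\in\cO$.
\begin{alist}
\item $\dim C^{[k]}\le h_k$ for all $k$.
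\item If $\dim C^{[k]}=h_k$ for all $k$, then $C\simeq\bfC^2_\Omega$.
\item If $\Omega$ is a tube domain and $C^{[n]}\ne0$, then $C\simeq\bfC^2_\Omega$.
\end{alist}
\end{proposition}

\begin{proof}
The three assertions are $\Aut(T)$--invariant. So it suffices to take a sequence $C_j\to\bfC^2_\Omega$ and verify each of them for large $j$.

(a) The dimension of $C^{[k]}$ is the corank of the multiplication map $C^\perp\otimes\Sym^{k-2}T\to\Sym^kT$. It is upper semicontinuous in $C$, and by \eqref{E:up} it equals $h_k$ at $\bfC^2_\Omega$. This gives the inequalities for $k\le n+1$. In particular $C_j^{[n+1]}=0$, which implies the others.

(b) Suppose that equality holds for the $C_j$, and let $I^j$ be the ideal generated by $C_j^\perp$. The multiplication maps above have constant rank along the sequence and at its limit, so $I^j_k\to I_k$ for each $k$. In degrees greater than $n$ all these ideals are the whole of $\Sym^kT$. Fix a graded complement $B$ to $I$ in $\Sym T$, and identify $B$ with $U$ by $p\mapsto pu_0$. For large $j$ we have $\Sym T=B\oplus I^j$. Multiplication by $T$ on $\Sym T/I^j\cong B\cong U$ then defines $\rho_j\in\cA$, and $\rho_j\to\iota$. By Lemma \ref{L:open}, $\rho_j$ eventually lies in the orbit of $\iota$. The annihilator of $u_0$ under $\rho_j$ is $I^j$, and level preserving automorphisms fix the line $\bC u_0$. Hence $I^j$ is an $\Aut(T)$--translate of $I$.

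(c) Suppose that $C_j^{[n]}$ contains a polynomial $P_j$ of norm one. Every limit point $P$ of the $P_j$ satisfies $\partial^{n-2}P\subset\bfC^2_\Omega$, so it is a nonzero multiple of $Y_\Omega$ by \eqref{E:up}. By \eqref{E:down}, $\dim\partial^{n-k}P=h_k$ for $0\le k\le n$. Lower semicontinuity of rank gives $\dim\partial^{n-k}P_j\ge h_k$ for large $j$. Since $\partial^{n-k}P_j\subset C_j^{[k]}$, equality holds in (a), and (b) applies.
\end{proof}

\noindent As $\cO$ is invariant, the condition $\bfC^2_x\in\cO$ does not depend on an identification of $T_xM$ with $T$.

\subsection{Frames}\label{S:frames}

A \emph{frame} for $f:M\to\check D_\Omega$ is a locally defined holomorphic map $b:M\to L$ with $f=b\cdot\varphi$. Its Maurer--Cartan form $\theta=b^{-1}\td b=\sum\theta_m$, where $\theta_m$ has values in $\fl_m$, satisfies
\begin{equation}\label{E:MC}
  \td\theta(\xi,\eta)+[\theta(\xi),\theta(\eta)]\ =\ 0\,.
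\end{equation}
The map $f$ is horizontal exactly when $\theta_m=0$ for $m\le-2$. In that case $b(x)$ identifies $U$ with $\bigoplus\cF^p_x/\cF^{p+1}_x$, and $\theta_{-1}(\xi)$ with $\vartheta_\xi$. For a CY map put
\[
  \fa_x\ :=\ \theta_{-1}(T_xM)\ \in\ \Gr(h_1,\fl_{-1})\,.
\]

\begin{lemma}\label{L:symbol}
The characteristic forms of a CY map $f:M\to\check D_\Omega$ at $x$ are isomorphic to those of $\tau$ if and only if $\fa_x$ is $L_0$--conjugate to $T$.
\end{lemma}

\begin{proof}
Conjugation by $L_0$ does not change the annihilator of the line $\bC u_0$, which gives one implication. Conversely, let $\lambda$ identify the characteristic forms, and extend $\rho=\theta_{-1}\circ\lambda$ to a homomorphism $\Sym T\to\End(U)$. The annihilator of $u_0$ under $\rho$ is $I$. So $a(pu_0):=\rho(p)u_0$ defines a level preserving automorphism of $U$, and $a\xi a^{-1}=\rho(\xi)$ for $\xi\in T$.

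It remains to see that a scalar multiple of $a$ lies in $L$. This is clear if $L=\SL(U)$. In the tube case $a$ acts on the line $U^{(n)}$ by a scalar $\kappa\ne0$. For $p$ and $q$ of degrees $j$ and $n-j$ we find
\[
  Q(apu_0,aqu_0)=(-1)^jQ(u_0,\rho(pq)u_0)=(-1)^j\kappa\,Q(u_0,pq\,u_0)=\kappa\,Q(pu_0,qu_0)\,.
\]
So $\kappa^{-1/2}a$ preserves $Q$.
\end{proof}

\begin{proposition}\label{P:frames}
Suppose that $\Omega$ is a tube domain or has no small factor. Let $f:M\to\check D_\Omega$ be a CY map whose characteristic forms are isomorphic to those of $\tau$ at every point of a nonempty open set. Then $g\circ f(M)$ is an open subset of $\tau(\check\Omega)$ for some $g\in L$.
\end{proposition}

\begin{proof}
We follow the reduction in \cite[\S5]{R}. Work on a small ball $M'$ in the given open set. By Lemma \ref{L:symbol} the holomorphic map $x\mapsto\fa_x$ takes values in the orbit $L_0\cdot T$, so it lifts locally to $L_0$. After multiplying the frame by such a lift, we may assume that $\omega:=\theta_{-1}$ maps each $T_xM$ isomorphically onto $T$. Then the $\fg^\perp$--component $\theta^\perp$ of $\theta$ has no terms of negative degree.

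Suppose that $\theta^\perp$ has no terms of degree less than $\ell$, where $\ell\ge0$. Recall that $[\fg,\fg]\subset\fg$ and $[\fg,\fg^\perp]\subset\fg^\perp$, and note that brackets of two values of $\theta^\perp$ have degree at least $2\ell>\ell-1$. So the $\fg^\perp_{\ell-1}$--component of \eqref{E:MC} reads
\[
  [\omega(\xi),\theta^\perp_\ell(\eta)]\ =\ [\omega(\eta),\theta^\perp_\ell(\xi)]\,.
\]
That is, $\theta^\perp_\ell\circ\omega^{-1}$ is a cocycle of degree $\ell+1\ge1$ at each point. By Proposition \ref{P:coh}(b) there is a holomorphic $\zeta:M'\to\fg^\perp_{\ell+1}$ with $\theta^\perp_\ell=[\omega,\zeta]$. The map $b\exp(-\zeta)$ is again a frame. Its Maurer--Cartan form is $\theta+[\zeta,\omega]$ modulo terms of degree at least $\ell+1$. So we have removed $\theta^\perp_\ell$ without changing the terms of lower degree.

After finitely many steps $\theta$ takes values in $\fg$. Then $b(M')\subset g^{-1}G_\bC$ for some $g\in L$, and $g\circ f(M')\subset\tau(\check\Omega)$. The identity theorem gives $g\circ f(M)\subset\tau(\check\Omega)$. The image is open because $f$ is an immersion and $\dim M=\dim\check\Omega$.
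\end{proof}

\subsection{From one point to a congruence}

\begin{proof}[Proof of Theorem \ref{T:dense}]
The points at which $Y_x$ lies in the closure of the orbit $\Aut(T)\cdot Y_\Omega$ form a closed analytic subset, which must be $M$. An orbit is open in its closure, so $Y_x\simeq Y_\Omega$ on a nonempty connected open set $M'$.

Let $x\in M'$, and identify $T_xM$ with $T$ so that $Y_x=Y_\Omega$. By \eqref{E:basic} and \eqref{E:down} we have $\bfC^k_x\supset\bfC^k_\Omega$ for all $k$. For $k=2$ equality holds by \eqref{E:hodge}. Lemma \ref{L:osc} and \eqref{E:up} now give
\[
  h_k\ \le\ \dim\bfC^k_x\ \le\ \dim\cT^k_x/\cT^{k-1}_x\ \le\ h_k\qquad\hbox{for all }k\,.
\]
Hence $\ker\psi^k_x=\ker\gamma^k_x=I_k$, and $W:=W_f=\cT^n_x$ has the dimension of $U$. We have $Q(\cT^j_x,\cT^k_x)=0$ when $j+k<n$. When $j+k=n$, \eqref{E:pair} identifies the induced pairing of graded pieces with the perfect pairing of $U^{(j)}$ and $U^{(k)}$. So $Q$ is nondegenerate on $W$, and
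\begin{equation}\label{E:squeeze}
  \cT^k_x\ \subset\ \cF^{n-k}_x\cap W\ \subset\ (\cT^{n-k-1}_x)^\perp\cap W\ =\ \cT^k_x\,.
\end{equation}
Choose an isometry $W\cong U$. The flags $\cT^{n-\bullet}_x$ define a CY map $M'\to\check D_\Omega$ whose characteristic forms are everywhere isomorphic to those of $\tau$. By Proposition \ref{P:frames} we may choose the isometry so that this map takes values in $\tau(\check\Omega)$.

By the identity theorem, the immersion $x\mapsto\cF^n_x$ then sends all of $M$ into $\check\Omega\subset\bP U$. It is a local biholomorphism onto an open subset. Therefore $\cT^{n-\bullet}_x$ is the osculating flag of $\check\Omega$ for every $x\in M$, and so belongs to $\tau(\check\Omega)$. In particular \eqref{E:squeeze} holds on all of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:limit}]
Assume (a). For large $j$ the space $\partial^{n-2}\lambda_j^*Y_{x_j}$ has dimension at least $\dim\partial^{n-2}Y_\Omega=h_2$. It is contained in $\lambda_j^*\bfC^2_{x_j}$, whose dimension is at most $h_2$. So the two are equal, and they converge to $\partial^{n-2}Y_\Omega=\bfC^2_\Omega$. Thus (a) implies (b).

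Assume (b), and fix $j$ with $\bfC^2_{x_j}\in\cO$. The dimension of $\bfC^2_y$ is lower semicontinuous and at most $h_2$. So it equals $h_2$, and $\bfC^2_y\in\cO$, for all $y$ near $x_j$. On a nonempty open subset of this neighborhood we also have $0\ne Y_y\in(\bfC^2_y)^{[n]}$. There $\bfC^2_y\simeq\bfC^2_\Omega$ by Proposition \ref{P:rigid}(c), and so $Y_y\simeq Y_\Omega$ by \eqref{E:up}. Now apply Theorem \ref{T:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Let $\lambda^*\bfC^k_x=\bfC^k_\Omega$. By \eqref{E:basic} and \eqref{E:down}, for $j\le k$ the space $\lambda^*\bfC^j_x$ contains $\bfC^j_\Omega$ and has dimension at most $h_j$. Therefore
\begin{equation}\label{E:lower}
  \lambda^*\bfC^j_x=\bfC^j_\Omega\ \hbox{ and }\ \gamma^j_x\hbox{ is surjective, for all }j\le k\,.
\end{equation}
If $k\ge n/2$, then both $\gamma^k_x$ and $\gamma^{n-k}_x$ are surjective, and \eqref{E:pair} shows that $Y_x\ne0$. So in all cases the hypothesis (b) of Theorem \ref{T:limit} holds, with a constant sequence.
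\end{proof}

\section{Main Theorem \ref{T:mt2}}

\subsection{Precise statement and proof}

If $\Omega$ is a ball or a tube domain of rank two, then $\check D_\Omega$ is a projective space or a quadric of dimension $h_1$, and it equals $\tau(\check\Omega)$. We exclude these domains.

\begin{theorem}\label{T:main2}
Let $\Omega$ be a bounded symmetric domain with a small factor, other than a ball or a tube domain of rank two. Then there are a CY map $f:M\to\check D_\Omega$ and a nonempty smooth hypersurface $M_0\subset M$ with the following properties.
\begin{alist}
\item At every point of $M_0$ the characteristic forms of $f$ are isomorphic to those of $\tau$.
\item No $g\in\Aut(U)$ satisfies $g\circ f(M)\subset\tau(\check\Omega)$.
\end{alist}
The image of $f$ may be taken in any neighborhood of $\varphi$, and so in the period domain.
\end{theorem}

\begin{claim}\label{cl:Z}
There are an index $i$ and a nonzero $Z\in\fg^\perp_{-1}$ that commutes with $\sfe_i$ and with the root spaces of all negative roots other than $-\alpha_i$.
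\end{claim}

\begin{proof}
Choose a small factor $\Omega_i$ with $k:=\epsilon_i+1\le n$. If $n\ge3$, any small factor will do. If $n=2$, there is a factor that is not a tube domain, and we take that one. Then $0\le k-n_i\le n-n_i$. Let $v$ be the tensor product of a lowest weight vector of $U_i$ with a $\fg_0$--lowest weight vector of level $k-n_i$ in $\bigotimes_{j\ne i}U_j$. Lemma \ref{L:lowest} gives a lowest weight vector $X\in\fm$, of weight $-\mu$, with $\mu(\sE)=k$ and $\mu(\sfh_i)=\epsilon_i$. If $\Omega$ is a tube domain, then $k=3$ is odd. So $X\in\fg^\perp$ in all cases.

Let $w\in G_\bC$ represent the reflection in $\alpha_i$, and put $Z=wXw^{-1}$. Its weight is $-\mu+\epsilon_i\alpha_i$, so its degree is $\epsilon_i-k=-1$. The reflection sends $-\alpha_i$ to $\alpha_i$ and permutes the other negative roots. Since $X$ commutes with all negative root spaces, the claim follows.
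\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
Let $t\in T^*$ be the coefficient of $\sff_i$ in the root space decomposition of $T$. By Claim \ref{cl:Z}, $Z$ commutes with $\ker t$. Define an $\fl_{-1}$--valued one-form on the vector space $T$ by
\begin{equation}\label{E:theta}
  \theta_\xi(\eta)\ =\ \eta+t(\xi)\,t(\eta)\,Z\,,\qquad \xi\in T\,,\quad \eta\in T_\xi T=T\,.
\end{equation}
It is the differential of $\xi\mapsto\xi+\frac12t(\xi)^2Z$, so it is closed. Moreover
\[
  [\theta_\xi(\eta),\theta_\xi(\eta')]\ =\ t(\xi)\,\big[\,t(\eta')\eta-t(\eta)\eta'\,,\,Z\,\big]\ =\ 0\,.
\]
Thus \eqref{E:MC} holds, and $\theta=b^{-1}\td b$ for a holomorphic map $b:T\to L$ with $b(0)=1$. The map $f=b\cdot\varphi$ is horizontal, and it is a CY map on a small ball $M$ about $0$. We have $\fa_\xi=\fa(t(\xi))$, where
\[
  \fa(z)\ :=\ \{\eta+z\,t(\eta)Z\mid\eta\in T\}\,.
\]
Since $\fa(0)=T$, Lemma \ref{L:symbol} gives (a) with $M_0=M\cap\ker t$.

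Suppose that (b) fails. Characteristic forms are unchanged by $\Aut(U)$, so those of $f$ are isomorphic to those of $\tau$ at every point. By Lemma \ref{L:symbol} the curve $\fa(z)$ lies in the orbit $L_0\cdot T$ for small $z$. Differentiating at $z=0$ gives $\zeta\in\fl_0$ with $t(\eta)Z\equiv[\eta,\zeta]$ modulo $T$ for all $\eta\in T$. Take $\eta=\sff_i$ and project to $\fg^\perp$, to obtain $Z=[\sff_i,\zeta^\perp]$. But $[\sfe_i,Z]=0$, and in a finite dimensional $\mathfrak{sl}_2$--module the kernel of $\sfe_i$ meets the image of $\sff_i$ only in zero. This is a contradiction.
\end{proof}

\subsection{The other hypotheses}

\begin{example}[The threshold $k\ge n/2$]\label{eg:k}
Let $\Omega$ be a tube domain with $n\ge5$, and let $m$ be the largest integer less than $n/2$. For $\xi\in T$ define $\xi^\flat$ to be zero on $U^{(j)}$ when $m\le j<n-m$, and to agree with $\xi$ on the other levels. The $\xi^\flat$ commute. They are $Q$--skew, because the omitted range is stable under $j\mapsto n-1-j$. So $f(\xi)=\exp(\xi^\flat)\cdot\varphi$ is a CY map $T\to\check D_\Omega$. At every point it has $\bfC^k_f=\bfC^k_\Omega$ for $k<n/2$, and $\bfC^k_f=0$ for $k\ge n/2$. Hence the additional hypothesis in Theorem \ref{T:main1} is needed for every $k<n/2$.
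\end{example}

\begin{example}[The bound on $h^{n-2,2}$]\label{eg:h}
Let $\Omega$ be a tube domain with $n\ge4$. Let $V$ be the orthogonal sum of $U$ and a space spanned by vectors $v$ and $v'$ of levels $2$ and $n-2$, with $Q(v,v')=1$. (Take $v'=v$ if $n=4$.) Then $h^{n-2,2}=h_2+1$. Let $T$ kill $v$ and $v'$, and let $t\in T^*$ be the coefficient of $\sff_1$. Define $Z'(\eta u_0)=t(\eta)v$ on $U^{(1)}$, and $Z'=0$ on the other levels. Let $Z$ be $Z'$ minus its $Q$--adjoint. For $\eta\in\ker t$ we have $Z'\eta=\eta Z'=0$, so $Z$ commutes with $\ker t$.

As before, \eqref{E:theta} integrates to a CY map, and it has the characteristic forms of $\tau$ where $t=0$. In general $\gamma^2_\xi(\eta^2)=\eta^2u_0+t(\xi)t(\eta)^2v$. Since $\sff_1^2u_0=0$, we get $\dim\bfC^2_\xi=h_2+1$ where $t\ne0$. This map does not contain Gross's variation. So the inequality in \eqref{E:hodge} cannot be relaxed in Theorem \ref{T:limit}.
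\end{example}

\subsection{Bounded symmetric domains}

\begin{theorem}\label{T:bsd}
Let $\Omega$ be a bounded symmetric domain, other than a ball or a tube domain of rank two. The following are equivalent.
\begin{alist}
\item Every tube factor of $\Omega$ has rank at least four, and every other factor has rank at least three.
\item Whenever the characteristic forms of a CY map $f:M\to\check D_\Omega$ are isomorphic to those of $\tau$ at one point, $g\circ f(M)$ is an open subset of $\tau(\check\Omega)$ for some $g\in L$.
\end{alist}
If \textup{(a)} holds, then the conclusion of \textup{(b)} already follows from $\bfC^k_{f,x}\simeq\bfC^k_\Omega$ for one $x$ and one $2\le k\le n$, provided that $k=n$ or $W_f=U$.
\end{theorem}

\begin{proof}
Theorem \ref{T:main2} shows that (b) implies (a). It remains to prove the last assertion. The proof of \eqref{E:lower} applies unchanged. If $k=n$, it shows that $W_f=U$. In either case it shows that $\dim\bfC^2_y=h_2$ and $\bfC^2_y\in\cO$ for $y$ near $x$. For such $y$, Lemma \ref{L:osc} and Proposition \ref{P:rigid}(a) give
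\[
  \dim U\ =\ \sum_j\dim\cT^j_y/\cT^{j-1}_y\ \le\ \sum_j\dim(\bfC^2_y)^{[j]}\ \le\ \sum_jh_j\ =\ \dim U\,.
\]
Equality holds term by term. So $\bfC^2_y\simeq\bfC^2_\Omega$ by Proposition \ref{P:rigid}(b), and $\cT^j_y=\cF^{n-j}_y$. The latter makes every $\gamma^j_y$ surjective, whence $\bfC^j_y=(\bfC^2_y)^{[j]}$. By \eqref{E:up} the characteristic forms at $y$ are isomorphic to those of $\tau$, and Proposition \ref{P:frames} applies.
\end{proof}

\section{Main Theorem \ref{T:mt3}}

\subsection{Precise statement}

Let $\Omega$ be a tube domain of dimension $d$. Let $S$ be a quasi-projective manifold carrying a polarized integral VHS with the Hodge numbers of Gross's variation. After identifying a real fibre with $(U_\bR,Q)$ we have a lifted period map
\[
  \Phi:\tilde S\ \to\ D_\Omega\,,
\]
which we assume to be a CY map.

\begin{theorem}\label{T:main3}
Suppose that all $n_i\ge4$, and that one of the following holds.
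\begin{alist}
\item The map $\Phi$ satisfies the hypotheses of Theorem \ref{T:main1}.
\item Some open subset $(\Delta^*)^d\subset S$ has unipotent local monodromies whose logarithms satisfy
\[
  (w_1N_1+\cdots+w_dN_d)^n\ =\ P(w)\,A
\]
for a nonzero endomorphism $A$ and a polynomial $P\simeq Y_\Omega$.
\end{alist}
Then there is $g\in\Aut(U_\bR,Q)$ such that $g\circ\Phi(\tilde S)$ is an open subset of $\tau(\Omega)$.
\end{theorem}

\subsection{Real congruence}

The next proposition is close to the theorem of Friedman and Laza \cite[Theorem 1]{FL} on semi-algebraic horizontal subvarieties, and we use monodromy as they do. Let $H$ be the identity component of the Zariski closure of the monodromy group, with real Lie algebra $\fh_\bR$. We need the following consequence of the theorems of Deligne and Andr\'e and the theorem of the fixed part (\cite[Theorem 1]{A}, \cite[III.A]{GGK}): if $\varphi'$ is the image under $\Phi$ of a very general point, then $\fh_\bR$ is a Hodge substructure of $\End(U_\bR)$ at $\varphi'$, and
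\begin{equation}\label{E:orbit}
  \Phi(\tilde S)\ \subset\ H(\bR)^+\cdot\varphi'\,.
\end{equation}

\begin{proposition}\label{P:real}
Let $\Omega$ be any tube domain. If $g\circ\Phi(\tilde S)$ is open in $\tau(\check\Omega)$ for some $g\in\Aut(U,Q)$, then $g_1\circ\Phi(\tilde S)$ is open in $\tau(\Omega)$ for some $g_1\in\Aut(U_\bR,Q)$.
\end{proposition}

\begin{proof}
We begin with two remarks on $\fg\subset\fl$. First, $\fg$ is its own normalizer, by Schur's lemma and because its derivations are inner. Second, it is the Lie algebra of the stabilizer of $\tau(\check\Omega)$. Indeed, every vector field on $\check\Omega$ comes from $\fg$, and an endomorphism that induces the zero vector field on $\check\Omega\subset\bP U$ is a scalar.

Multiply $g$ by an element of $G_\bC$ so that $g\varphi'=\varphi$, and put $\fh'=g\fh g^{-1}$. Monodromy preserves the Zariski closure of $\Phi(\tilde S)$, so $\fh'\subset\fg$. Filter $\fh'$ by the Hodge filtration $F^p\fl=\fl_{\ge p}$ of $\varphi$. Then $\gr\fh'$ is a graded subalgebra of $\gr\fg=\fg$. It contains $\fg_{-1}$ by \eqref{E:orbit}. By Hodge symmetry for $\fh$, its pieces of degree $\pm1$ have equal dimension, so it also contains $\fg_1$. Therefore $\fh'=\fg$.

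Let $\sE'\in\fl$ act by $(p-q)/2$ on the image under $g$ of the $(p,q)$--part of $\varphi'$. It normalizes $\fh'$, so $\sE'\in\fg$. Both $\sE$ and $\sE'$ split the flag $\varphi$, so $y=\sE'-\sE\in\fg_1$. After replacing $g$ by $\exp(y)g$ we have $\sE'=\sE$. Thus $g$ identifies the Hodge decompositions of $\varphi'$ and $\varphi$.

Let $c$ be the complex conjugation of $U$, let $c'=gcg^{-1}$, and let $J$ be the Weil operator of $\varphi$. The Hermitian forms $\langle u,v\rangle=Q(Ju,cv)$ and $\langle u,v\rangle'=Q(Ju,c'v)$ are both positive definite, and $\langle u,v\rangle'=\langle u,av\rangle$ with $a=cc'$. So $a$ is positive and self-adjoint. It lies in $L$, normalizes $\fg$, and commutes with $\sE$. An algebraic group containing $a$ contains all real powers of $a$. Hence $\log a\in\fg$, and $a^{1/2}$ is an element of $G_\bC$ that fixes $\varphi$.

From $cac=a^{-1}$ we get $ca^{1/2}c=a^{-1/2}$. So $g_1=a^{1/2}g$ satisfies
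\[
  g_1cg_1^{-1}\ =\ a^{1/2}(ca)a^{-1/2}\ =\ c\,,
\]
that is, $g_1$ is real. Since $g_1\fh g_1^{-1}=\fg$, we have $g_1H(\bR)^+g_1^{-1}=G$. By \eqref{E:orbit} the open subset $g_1\circ\Phi(\tilde S)$ of $\tau(\check\Omega)$ lies in $G\cdot\varphi=\tau(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}]
By Theorem \ref{T:main1} and Proposition \ref{P:real}, it suffices to show that (b) implies the hypothesis (a) of Theorem \ref{T:limit}. Write $N_w=\sum w_jN_j$, and let $q_j=\exp(2\pi\sqrt{-1}z_j)$ be the coordinates on $(\Delta^*)^d$. By the nilpotent orbit theorem \cite[(4.12)]{Sch}, near $q=0$ the bundle $\cF^n$ has a generator $e(z)=\exp(N_z)v(q)$, with $v$ holomorphic at $0$ and $v_0=v(0)\ne0$. The constant vector field $w$ in the coordinates $z$ is $\partial_w=2\pi\sqrt{-1}\sum w_jq_j\,\partial/\partial q_j$. So as $q\to0$,
\[
  Y_z(w)\ =\ Q\big(v,(N_w+\partial_w)^nv\big)\ \longrightarrow\ Q(v_0,N_w^nv_0)\ =\ P(w)\,Q(v_0,Av_0)\,.
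\]
We must check that the limit is not zero. Choose positive integers $w_j$ with $P(w)\ne0$, and consider the limiting mixed Hodge structure along the curve $q_j=s^{w_j}$ \cite[(6.16)]{Sch}. Since $N_w^n\ne0$, its graded piece of weight $2n$ is nonzero, and $Q(\,\cdot\,,N_w^n\,\cdot\,)$ is nondegenerate on it. As $F^{n+1}=0$, this piece has type $(n,n)$, so it is spanned by the image of $F^n=\bC v_0$. Hence $Q(v_0,N_w^nv_0)\ne0$.
\end{proof}

\subsection{An algebraic counterexample in weight three}

\begin{example}\label{eg:geom}
Consider the quasi-smooth hypersurfaces
\[
  x_1^{24}+x_2^{24}+x_3^{12}+x_4^3+x_5^2+a\,m_1+b\,m_2+c\,m_3\ =\ 0
\]
in $\bP(1,1,2,8,12)$, where $m_1=(x_1x_2x_3)^4x_4$, $m_2=(x_1x_2x_3)^6$ and $m_3=(x_1x_2)^{12}$. They are preserved by the group $\Gamma$ of diagonal symmetries of determinant one of the Fermat polynomial. The quotients form a well-known mirror family \cite{HKTY}. The Hodge pieces of the $\Gamma$--invariant part of $H^3$ are the graded pieces of the invariant Jacobian ring \cite{St}, and the operators $\vartheta_\xi$ are given, up to nonzero constants, by multiplication.

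At the origin the invariant monomials are those whose exponents are congruent to a common integer $j$ modulo $(24,24,12,3,2)$. The ones that survive in the Jacobian ring have $j=0,4,6,10,12,16,18,22$, and they are the square-free products of the $m_i$. So the invariant ring is
\[
  \bC[m_1,m_2,m_3]/(m_1^2,m_2^2,m_3^2)\,.
\]
This is $\Sym T/I$ for the product $\Omega$ of three discs. Thus over a Zariski open neighborhood of the origin we have a VHS of CY type, with Hodge numbers $(1,3,3,1)$, whose characteristic forms at the origin are isomorphic to those of $\tau$.

At $(a,0,0)$ the Jacobian ideal gives
\[
  3x_4^2=-a(x_1x_2x_3)^4\,,\qquad 3x_3^{12}=6x_1^{24}=6x_2^{24}=-a\,m_1\,.
\]
So for small $a\ne0$ the three-dimensional kernel of $\gamma^2$ is spanned by
\[
  3m_1^2+a\,m_2^2\,,\qquad 3m_2^2+a\,m_1m_3\,,\qquad 36m_3^2-a^2m_1^2\,.
\]
These quadrics do not involve $m_1m_2$ or $m_2m_3$, and $m_2^2$ is not in their span. Hence the zero locus $\{\xi\mid\gamma^2(\xi^2)=0\}$ of $\bfC^2$ lies in the span of $m_1$ and $m_3$. The zero locus of $\bfC^2_\Omega$ spans $T$. So this variation is not Gross's.
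\end{example}

\end{document}
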